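\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\setN}{\mathbb{N}}
\newcommand{\reach}{\xrightarrow{*}}
\newcommand{\reachA}{\xrightarrow{A^*}}
\newcommand{\reachB}{\xrightarrow{B^*}}
\newcommand{\nsum}[1]{\|#1\|_1}
\newcommand{\nmax}[1]{\|#1\|_\infty}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1.}\ }

\title[The Home-Space Problem via Small Counterexamples]{On Small
Counterexamples to the Home-Space Property of Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The semilinear home-space problem asks whether a Petri net that starts in a
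given semilinear set $X$ always remains able to reach a given semilinear set
$H$. Jan\v{c}ar and Leroux proved that this problem is decidable, and in fact
Ackermann-complete, by constructing semilinear ``non-reachability cores'' and
bounding the cost of that construction. We give a short proof of their theorem
in which no such sets are constructed. We show directly that if some
configuration reachable from $X$ cannot reach $H$, then there is such a
configuration of Ackermannian size. The argument consists of one auxiliary net,
the monotonicity of Petri nets, and one use of the pigeonhole principle. The
only results taken from the literature are the known upper and lower bounds for
ordinary reachability.
\end{abstract}

\maketitle

\section{Introduction}

A natural requirement on a system is that, whatever it has done so far, it can
still get to a safe situation. For a transition system $(S,\rightarrow)$ with a
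set $X$ of initial configurations and a set $H$ of safe ones, this is expressed
by saying that $H$ is a \emph{home-space for} $X$. The requirement fails exactly
when there is a \emph{counterexample}, by which we mean a configuration that is
reachable from $X$ and from which $H$ is not reachable. We study the case where
the system is a Petri net and the sets $X,H$ are semilinear.

For Petri nets, recognizing a counterexample amounts to a few instances of the
reachability problem. That problem was shown decidable by Mayr~\cite{May84}. It
is Ackermann-complete, by the upper bound of Leroux and Schmitz~\cite{LS19} and
the lower bounds of Leroux~\cite{Ler21} and of Czerwi\'nski and
Orlikowski~\cite{CO21}. The difficulty specific to the home-space problem is
thus to know when the search for a counterexample can stop.

De Frutos Escrig and Johnen~\cite{FJ89} established decidability when $X$ has
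one element and the linear components of $H$ all share their periods. The general
case was settled by Jan\v{c}ar and Leroux~\cite{JL23,JL24}, who proved it
Ackermann-complete. For each linear component $L$ of $H$ they construct a
\emph{non-reachability core}: a semilinear set from which $L$ is unreachable, and
which is reachable from every configuration that cannot reach $L$. To this end
they compute the minimal elements of two kinds of upward closed sets by the
method of Valk and Jantzen~\cite{VJ85}, and combine the results in Presburger
arithmetic. The complexity bound requires a separate analysis, which covers the
minimal elements of reachability sets, then of their intersections with
semilinear sets, and then of sets defined from reachability by semilinear
predicates. A second route, indicated in~\cite[Section~9]{JL24}, combines the
same cores with results on semilinear inductive invariants~\cite{Ler10,Ler24}.

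\medskip
\emph{Our contribution.}
We prove the theorem of Jan\v{c}ar and Leroux by making a single counterexample
small. We first encode a suitably chosen counterexample, together with some of
its history, as a reachable configuration of an auxiliary net. We then
\emph{shrink} this configuration, which means that we lower its large components
and keep them above a given threshold. Two facts complete the proof:
\begin{itemize}
\item after shrinking, the configuration still encodes a counterexample
(Lemma~\ref{lem:preserve});
\item in any Petri net, every reachable configuration can be shrunk to a
reachable configuration of Ackermannian size (Lemma~\ref{lem:shrink}).
\end{itemize}
Decidability and the upper bound follow together, by exhaustive search. We do not
need cores, the Valk--Jantzen algorithm, Dickson's lemma, Presburger arithmetic,
or inductive invariants.

Several ideas are taken from~\cite{JL24}, although we reprove whatever we use.
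They are: treating the components of $H$ one after another along an execution;
recording such an execution in several copies of the net; and writing a
configuration as a sum of periods plus a remainder whose token count is
minimized. (The last idea is traced there to~\cite{FJ89} in the case without
periods.) Lemma~\ref{lem:shrink} is a variant, with a threshold, of the bound on
minimal reachable configurations in~\cite[Section~7.2]{JL24}, which builds on Yen
and Chen~\cite{YC09}. We prove it by separating small components from large ones,
in the style of Rackoff~\cite{Rac78}. The new point is that shrinking preserves
the relevant non-reachability, so that the cores never have to be described.

\medskip
\emph{Organization of the paper.}
Section~\ref{sec:general} explains, for arbitrary transition systems, which
counterexamples we start from. Section~\ref{sec:prelim} fixes the notation and
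states the results, and Section~\ref{sec:hard} gives the lower bound.
Section~\ref{sec:small} derives the existence of small counterexamples from the
shrinking lemma, which is proved in Section~\ref{sec:shrink}. The upper bound is
read off in Section~\ref{sec:complexity}, and Section~\ref{sec:concl} adds some
remarks.

\section{A General Approach via Chains}\label{sec:general}

Let $(S,\rightarrow)$ be a transition system with the reachability relation
$\reach$. Let $X\subseteq S$, and let $H=H_1\cup\dots\cup H_m\subseteq S$ where
$m\geq1$. A tuple $(s_1,\dots,s_m)$ is a \emph{chain} if
\[
s_0\reach s_1\reach\cdots\reach s_m\qquad\text{for some }s_0\in X.
\]
Given a function $\rho\colon S\to\setN$, we call $s$ \emph{$\rho$-stable} if
$s\reach s'$ implies $\rho(s')\geq\rho(s)$. The next proposition is a version
of~\cite[Proposition~2.1]{JL24}.

\begin{prop}\label{prop:chain}
Let $\rho_1,\dots,\rho_m\colon S\to\setN$ be arbitrary functions.
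\begin{enumerate}
\item If there is a counterexample, then there is a chain $(s_1,\dots,s_m)$ in
which each $s_i$ is $\rho_i$-stable and cannot reach $H_i$.
\item If $(s_1,\dots,s_m)$ is a chain in which each $s_i$ cannot reach $H_i$,
then $s_m$ is a counterexample.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $z_0$ be a counterexample. For $i=1,\dots,m$, let $z_i$ minimize $\rho_i$
among the configurations reachable from $z_{i-1}$. Then $(z_1,\dots,z_m)$ is a
chain, each $z_i$ is $\rho_i$-stable, and no $z_i$ can reach $H$ because $z_0$
cannot.

(2) The configuration $s_m$ is reachable from $X$. It cannot reach any $H_i$,
since $s_i\reach s_m$.
\end{proof}

We will take a chain provided by (1), make it small, and apply (2) to the result.
Stability is needed only for the original chain, and it may be lost on the way.

\section{Notation, Known Bounds, and Main Results}\label{sec:prelim}

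\topic{Vectors and semilinear sets}
We write $[i,j]$ for $\{i,i+1,\dots,j\}$. Vectors in $\setN^d$, $d\geq1$, are
added and compared component by component, and $\vec{e}_j$ is the $j$th unit
vector. We use $\nsum{\vec{x}}$ for the sum of the components of $\vec{x}$, and
$\nmax{\vec{x}}$ for their maximum. A \emph{linear set} has the form
\[
\vec{b}+P\setN^k=\{\vec{b}+P\vec{u}\mid\vec{u}\in\setN^k\},
\]
where $\vec{b}\in\setN^d$ is the \emph{basis} and $P$ is a $d\times k$ matrix
over $\setN$ (possibly $k=0$) whose columns are the \emph{periods}. A
\emph{semilinear set} is a union of finitely many linear sets, its
\emph{components}; it is given by listing their bases and periods.

\topic{Petri nets}
A \emph{Petri net} $A$ of dimension $d$ consists of finitely many \emph{actions}
$a=(\vec{a}_-,\vec{a}_+)\in\setN^d\times\setN^d$, and its configurations are the
vectors in $\setN^d$. The action $a$ consumes $\vec{a}_-$ and produces
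$\vec{a}_+$; that is,
$\vec{x}\xrightarrow{a}\vec{x}-\vec{a}_-+\vec{a}_+$ whenever
$\vec{x}\geq\vec{a}_-$. The \emph{executions}
$\vec{x}\xrightarrow{\sigma}\vec{y}$, for $\sigma\in A^*$, are obtained by
composing such steps, and $\vec{x}\reachA\vec{y}$ means that there is one. The
largest number occurring in the actions of $A$ is denoted by $\nmax{A}$. Petri
nets are \emph{monotone}: $\vec{x}\xrightarrow{\sigma}\vec{y}$ implies
$\vec{x}+\vec{z}\xrightarrow{\sigma}\vec{y}+\vec{z}$ for all
$\vec{z}\in\setN^d$. This has an immediate consequence.

\begin{obs}\label{obs:move}
In any execution, an action $(\vec{0},\vec{p})$ can be moved to the beginning,
and an action $(\vec{p},\vec{0})$ can be moved to the end. The result is an
execution with the same first and last configurations.
\end{obs}

\topic{Fast-growing functions}
Let $F_0(n)=n+1$ and $F_{\ell+1}(n)=F_\ell^{(n+1)}(n)$, where the superscript
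denotes iteration, and let $F_\omega(n)=F_n(n)$. Thus $F_1(n)=2n+1$ and
$F_2(n)=2^{n+1}(n+1)-1$. The value $F_\ell(n)$ exceeds $n$ and is monotone in
both $\ell$ and $n$, and hence
\begin{equation}\label{eq:F}
2F_\ell(n)\leq F_\ell(F_\ell(n))\leq F_{\ell+1}(n)\qquad\text{for all }\ell,n\geq1.
\end{equation}
\emph{Ackermannian time} means time $F_\omega(p(\cdot))$ in the input size, for a
primitive recursive function $p$. Hardness for this class refers to primitive
recursive many-one reductions~\cite{Sch16}. The class is closed under complement.

\topic{Known bounds for reachability}
We rely on the following two theorems.

\begin{thm}[\cite{Ler21,CO21}]\label{thm:hard}
Given a Petri net $A$ and configurations $\vec{x},\vec{y}$, it is Ackermann-hard
to decide whether $\vec{x}\reachA\vec{y}$.
\end{thm}

\begin{thm}[{\cite[Property~5.2]{LS19}}]\label{thm:short}
There is a constant $c\in\setN$ with the following property. If $A$ is a Petri
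net of dimension $d$, if $n\geq1$ bounds $\nmax{A}$, $\nmax{\vec{x}}$ and
$\nmax{\vec{y}}$, and if $\vec{x}\reachA\vec{y}$, then
$\vec{x}\xrightarrow{\sigma}\vec{y}$ for some $\sigma\in A^*$ of length at most
$F_{d+c}(n)$.
\end{thm}

This is a coarse form of the bound of Leroux and Schmitz. Its formulation for
Petri nets, recalled in~\cite[Section~7.1]{JL24}, gives the length
$F_{d+4}(F_{d+3}^{(c_0)}(dn))$ for an absolute constant $c_0$, and by~\eqref{eq:F}
this is at most $F_{d+c_0+6}(n)$. A sharper bound is proved
in~\cite[Lemma~6.2]{FYZ24}. From now on, $c$ is the constant of
Theorem~\ref{thm:short}.

\topic{Main results}
An instance of the \emph{semilinear home-space problem} consists of a Petri net
$A$ of dimension $d$ and semilinear sets $\vec{X},\vec{H}\subseteq\setN^d$. The
question is whether $\vec{H}$ is a home-space for $\vec{X}$ in the transition
system of $A$. If $\vec{H}=\emptyset$, this holds only for $\vec{X}=\emptyset$, so
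we assume that
\[
\vec{H}=\vec{L}_1\cup\dots\cup\vec{L}_m,\qquad
\vec{L}_i=\vec{b}_i+P_i\setN^{k_i},\qquad m\geq1.
\]
We put $D=m+\sum_{i=1}^m(d+k_i)$. A number $n$ is \emph{admissible} for the
instance if $n\geq D$ and $n>\nsum{\vec{v}}$ for every vector $\vec{v}$ that occurs
in an action of $A$, or as a basis or a period of $\vec{X}$ or $\vec{H}$.

\begin{thm}\label{thm:small}
Let $n$ be admissible for $A,\vec{X},\vec{H}$. If $\vec{H}$ is not a home-space
for $\vec{X}$, then there is a counterexample $\vec{z}$ such that
$\nmax{\vec{z}}\leq n^2\cdot F_{D+c+2}(n)$.
\end{thm}

From this we recover the theorem of Jan\v{c}ar and Leroux~\cite{JL23,JL24}.

\begin{thm}\label{thm:main}
The home-space problem for Petri nets and arbitrary semilinear sets
$\vec{X},\vec{H}$ is decidable, and it is Ackermann-complete.
\end{thm}

\section{The Home-Space Problem is Ackermann-Hard}\label{sec:hard}

The following reduction is a small variation on~\cite[Proposition~4.1]{JL24}.

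\begin{prop}\label{prop:hard}
The home-space problem is Ackermann-hard, already for one-element sets $\vec{X}$
and $\vec{H}$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:hard}, it suffices to give a polynomial reduction from
non-reachability. Given $A,\vec{x},\vec{y}$ of dimension $d$, we put
$\vec{h}=\vec{e}_{d+2}$ and define a net $A'$ of dimension $d+2$ with the actions
\begin{enumerate}
\item[(i)] $((\vec{a}_-,1,0),(\vec{a}_+,1,0))$ for each $a\in A$;
\item[(ii)] $((\vec{y},1,0),\vec{0})$;
\item[(iii)] $(\vec{e}_j,\vec{h})$ for each $j\in[1,d+1]$, and
$(2\vec{h},\vec{h})$.
\end{enumerate}
Every nonzero configuration reaches $\vec{h}$ by the actions (iii), while
$\vec{0}$ enables no action. So $\{\vec{h}\}$ is a home-space for
$\{(\vec{x},1,0)\}$ exactly when $(\vec{x},1,0)$ cannot reach $\vec{0}$.

After an action (iii) the last component stays positive forever. An execution
from $(\vec{x},1,0)$ to $\vec{0}$ must therefore consist of actions (i) followed
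by the action (ii), and such an execution exists exactly when
$\vec{x}\reachA\vec{y}$.
\end{proof}

\section{Small Counterexamples via Shrinking}\label{sec:small}

For two vectors of the same dimension, we write $\vec{w}'\sqsubseteq_n\vec{w}$ if
every index $j$ satisfies
\[
\vec{w}'(j)=\vec{w}(j)\qquad\text{or}\qquad n\leq\vec{w}'(j)<\vec{w}(j).
\]
Thus components may be lowered, but not below $n$. The next lemma concerns an
arbitrary net; we prove it in Section~\ref{sec:shrink}.

\begin{lem}[Shrinking]\label{lem:shrink}
Let $B$ be a Petri net of dimension $D$, let $\vec{s}\reachB\vec{w}$, and let
$n\geq\max\{D,\nmax{B},\nmax{\vec{s}}\}$. Then there is $\vec{w}'$ such that
\[
\vec{s}\reachB\vec{w}',\qquad\vec{w}'\sqsubseteq_n\vec{w},\qquad
\nmax{\vec{w}'}\leq F_{D+c+2}(n).
\]
\end{lem}

\subsection{Shrinking Preserves Non-Reachability}

Shrinking a counterexample itself does not work. In dimension $1$, an odd number
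cannot reach $2\setN$ in the net without actions, and it cannot reach $\{0\}$ in
the net $\{(2,0)\}$, but in both cases it might be lowered to an even number. In
the first case the remedy is to write it as $1+2u$ and to lower $u$. In the
second case the remedy is to run the net until the token count is minimal. These
two precautions always suffice.

For a linear set $\vec{L}=\vec{b}+P\setN^k$ and $\vec{x}\in\setN^d$ we put
\[
\rho_{\vec{L}}(\vec{x})=\min\{\nsum{\vec{y}}\mid
\vec{x}=\vec{y}+P\vec{u},\ \vec{y}\in\setN^d,\ \vec{u}\in\setN^k\}.
\]
A pair $(\vec{y},\vec{u})$ attaining the minimum is an \emph{optimal
decomposition} of $\vec{x}$ for $\vec{L}$.

\begin{lem}\label{lem:preserve}
Let $\vec{x}$ be a $\rho_{\vec{L}}$-stable configuration of $A$ that cannot reach
$\vec{L}$, and let $(\vec{y},\vec{u})$ be an optimal decomposition of $\vec{x}$
for $\vec{L}$. If $n>\nsum{\vec{b}}$ and
$(\vec{y}',\vec{u}')\sqsubseteq_n(\vec{y},\vec{u})$, then $\vec{y}'+P\vec{u}'$
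cannot reach $\vec{L}$.
\end{lem}
\begin{proof}
Suppose that $\vec{y}'+P\vec{u}'\reachA\vec{b}+P\vec{v}$ for some
$\vec{v}\in\setN^k$. Since $\vec{y}'\leq\vec{y}$ and $\vec{u}'\leq\vec{u}$,
monotonicity lets us add $(\vec{y}-\vec{y}')+P(\vec{u}-\vec{u}')$ to both sides.
We get
\[
\vec{x}\reachA\vec{x}''\qquad\text{where}\qquad
\vec{x}''=(\vec{b}+\vec{y}-\vec{y}')+P(\vec{v}+\vec{u}-\vec{u}').
\]
If $\vec{y}'=\vec{y}$, then $\vec{x}''\in\vec{L}$, a contradiction. Otherwise some
component of $\vec{y}$ has been lowered, and so
$\nsum{\vec{y}'}\geq n>\nsum{\vec{b}}$. This gives
\[
\rho_{\vec{L}}(\vec{x}'')\leq\nsum{\vec{b}}+\nsum{\vec{y}}-\nsum{\vec{y}'}
<\nsum{\vec{y}}=\rho_{\vec{L}}(\vec{x}),
\]
which contradicts the stability of $\vec{x}$.
\end{proof}

\subsection{A Net That Generates All Chains}\label{sec:net}

We fix an instance $A,\vec{X},\vec{H}$ in which
$\vec{X}=\vec{b}_0+P_0\setN^{k_0}$ is linear, and we define a net $B$ of
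dimension $D$. Its configurations are written as
\[
(\vec{q},\vec{y}_1,\vec{u}_1,\dots,\vec{y}_m,\vec{u}_m),\qquad
\vec{q}\in\setN^m,\quad\vec{y}_i\in\setN^d,\quad\vec{u}_i\in\setN^{k_i},
\]
where the block $\vec{q}$ holds one control token that indicates the current
phase. The initial configuration is
$\vec{s}=(\vec{e}_1,\vec{b}_0,\vec{0},\dots,\vec{b}_0,\vec{0})$, and there are four
kinds of actions.
\begin{enumerate}
\item[(a)] For a period $\vec{p}$ of $\vec{X}$: produce $\vec{p}$ in each of
$\vec{y}_1,\dots,\vec{y}_m$.
\item[(b)] For $i\in[1,m]$ and $a\in A$: consume and produce $\vec{e}_i$ in
$\vec{q}$, and perform $a$ on each of $\vec{y}_i,\dots,\vec{y}_m$.
\item[(c)] For $i\in[1,m-1]$: consume $\vec{e}_i$ and produce $\vec{e}_{i+1}$ in
$\vec{q}$.
\item[(d)] For $i\in[1,m]$ and $j\in[1,k_i]$: consume the $j$th column of $P_i$ in
$\vec{y}_i$, and produce $\vec{e}_j$ in $\vec{u}_i$.
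\end{enumerate}

\begin{prop}\label{prop:net}
Let $\vec{x}_i=\vec{y}_i+P_i\vec{u}_i$ for $i\in[1,m]$. Then
$(\vec{x}_1,\dots,\vec{x}_m)$ is a chain of $A$ if and only if
$\vec{s}\reachB(\vec{q},\vec{y}_1,\vec{u}_1,\dots,\vec{y}_m,\vec{u}_m)$ for some
$\vec{q}$.
\end{prop}
\begin{proof}
Let $\vec{x}_0\xrightarrow{\sigma_1}\vec{x}_1\cdots\xrightarrow{\sigma_m}\vec{x}_m$
where $\vec{x}_0\in\vec{X}$. By the actions (a) we bring all the
$\vec{y}$-blocks to $\vec{x}_0$. Then we perform $\sigma_i$ in phase $i$, for
$i=1,\dots,m$, by the actions (b) and (c). Now the $i$th $\vec{y}$-block holds
$\vec{x}_i$, and the actions (d) split it into $(\vec{y}_i,\vec{u}_i)$.

For the converse we check that the following property, which holds in $\vec{s}$,
is preserved by all actions:
\[
(\vec{x}_1,\dots,\vec{x}_m)\text{ is a chain, and for some $i$ we have }
\vec{q}=\vec{e}_i\text{ and }\vec{x}_i=\dots=\vec{x}_m.
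\]
An action (a) adds $\vec{p}$ to all of $\vec{x}_1,\dots,\vec{x}_m$, which yields a
chain by monotonicity and by $\vec{X}+\vec{p}\subseteq\vec{X}$. An action (b) is
enabled only if it belongs to the current phase $i$ and
$\vec{a}_-\leq\vec{y}_i\leq\vec{x}_i$; it replaces the common value of
$\vec{x}_i,\dots,\vec{x}_m$ with its $a$-successor. The actions (c) and (d) change
none of $\vec{x}_1,\dots,\vec{x}_m$, and they do not decrease the phase.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

A counterexample is reachable from one of the components of $\vec{X}$, and every
counterexample for that component is a counterexample for $\vec{X}$. So we may
assume that $\vec{X}$ is linear, and use $B$ and $\vec{s}$ from
Section~\ref{sec:net}. Since $n$ is admissible, it bounds $D$, $\nmax{B}$ and
$\nmax{\vec{s}}$.

By Proposition~\ref{prop:chain}(1) there is a chain $(\vec{x}_1,\dots,\vec{x}_m)$
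in which each $\vec{x}_i$ is $\rho_{\vec{L}_i}$-stable and cannot reach
$\vec{L}_i$. Let $(\vec{y}_i,\vec{u}_i)$ be an optimal decomposition of
$\vec{x}_i$ for $\vec{L}_i$. By Proposition~\ref{prop:net}, some configuration
$\vec{w}=(\vec{q},\vec{y}_1,\vec{u}_1,\dots,\vec{y}_m,\vec{u}_m)$ is reachable from
$\vec{s}$. Lemma~\ref{lem:shrink} then provides a configuration
\[
\vec{w}'=(\vec{q}',\vec{y}'_1,\vec{u}'_1,\dots,\vec{y}'_m,\vec{u}'_m)
\sqsubseteq_n\vec{w}
\]
that is reachable from $\vec{s}$ and satisfies $\nmax{\vec{w}'}\leq K$, where
$K=F_{D+c+2}(n)$.

We put $\vec{x}'_i=\vec{y}'_i+P_i\vec{u}'_i$. The tuple
$(\vec{x}'_1,\dots,\vec{x}'_m)$ is a chain by Proposition~\ref{prop:net}, and each
$\vec{x}'_i$ cannot reach $\vec{L}_i$ by Lemma~\ref{lem:preserve}. Hence
$\vec{x}'_m$ is a counterexample, by Proposition~\ref{prop:chain}(2). As $k_m$ and
the entries of $P_m$ are less than $n$, we have
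$\nmax{\vec{x}'_m}\leq K+(n-1)^2K\leq n^2K$. \qed

\section{Shrinking Reachable Configurations}\label{sec:shrink}

It remains to prove Lemma~\ref{lem:shrink}. We look for a wide gap among the
values of the components of $\vec{w}$. The components below the gap are kept, and
those above it are moved into the gap.

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Let $f=F_{D+c+1}$. The $D+1$ intervals $\bigl(f^{(r)}(n),f^{(r+1)}(n)\bigr]$,
$r\in[0,D]$, are pairwise disjoint, so one of them contains none of the $D$
components of $\vec{w}$. Let $(t,f(t)]$ be such an interval. Then $t\geq n$ and
\[
f(t)\leq f^{(D+1)}(n)\leq f^{(n+1)}(n)=F_{D+c+2}(n).
\]
We put $J=\{j\mid\vec{w}(j)>t\}$; thus $\vec{w}(j)>f(t)$ for all $j\in J$. Let
$\vec{v}$ arise from $\vec{w}$ by setting the components in $J$ to $t$.

We extend $B$ with the decrementing actions $(\vec{e}_j,\vec{0})$, $j\in J$. In the
extended net, $\vec{v}$ is reachable from $\vec{s}$ via $\vec{w}$, and all numbers
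in the net, in $\vec{s}$ and in $\vec{v}$ are at most $t$. By
Theorem~\ref{thm:short} there is an execution from $\vec{s}$ to $\vec{v}$ of length
at most $F_{D+c}(t)$, and by Observation~\ref{obs:move} we can assume that its
decrementing actions come last. Let $\vec{w}'$ be the configuration that precedes
them, so that $\vec{s}\reachB\vec{w}'$.

For $j\notin J$ we have $\vec{w}'(j)=\vec{v}(j)=\vec{w}(j)\leq t$. For $j\in J$ we
use~\eqref{eq:F} to get
\[
n\leq t\leq\vec{w}'(j)\leq t+F_{D+c}(t)\leq f(t)<\vec{w}(j).
\]
Hence $\vec{w}'\sqsubseteq_n\vec{w}$ and
$\nmax{\vec{w}'}\leq f(t)\leq F_{D+c+2}(n)$.
\end{proof}

\section{Complexity of the Exhaustive Search}\label{sec:complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hardness is Proposition~\ref{prop:hard}. For the upper bound, let $n$ be the
least admissible number that is not smaller than the size of the instance. It is
at most exponential in that size, even if numbers are written in binary. We put
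$M=n^2\cdot F_{D+c+2}(n)$. By Theorem~\ref{thm:small} it suffices to test, for each
$\vec{z}\in[0,M]^d$, whether $\vec{z}$ is reachable from some component of
$\vec{X}$ and cannot reach any component of $\vec{H}$.

For a linear set $\vec{L}$ with the basis $\vec{b}$, Observation~\ref{obs:move}
shows that
\begin{itemize}
\item $\vec{z}$ is reachable from $\vec{L}$ in $A$ if and only if $\vec{b}$ reaches
$\vec{z}$ in $A$ extended with the actions $(\vec{0},\vec{p})$, where $\vec{p}$
ranges over the periods of $\vec{L}$;
\item $\vec{z}$ reaches $\vec{L}$ in $A$ if and only if $\vec{z}$ reaches $\vec{b}$
in $A$ extended with the actions $(\vec{p},\vec{0})$, for the same $\vec{p}$.
\end{itemize}
These are reachability questions in dimension $d$ with all numbers at most $M$.
By Theorem~\ref{thm:short}, each of them is decided by trying all sequences of at
most $N=F_{d+c}(M)$ actions.

The total running time is elementary in $N$, and so it is bounded by a fixed
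iterate of $F_2$ applied to $N$. Let $\ell=n+c+2$. Since $d\leq D\leq n$, we have
\[
M\leq F_\ell(n)^3\leq F_2(F_\ell(n))\leq F_\ell^{(2)}(n)
\qquad\text{and}\qquad N\leq F_\ell^{(3)}(n).
\]
Hence for some absolute constant $r$ the running time is at most
$F_\ell^{(r)}(n)$. By~\eqref{eq:F}, this is at most
$F_{\ell+r}(n)\leq F_\omega(n+c+2+r)$, which is Ackermannian time.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

For decidability alone, Mayr's theorem~\cite{May84} can replace
Theorem~\ref{thm:short}. There are finitely many triples $A,\vec{x},\vec{y}$ of
dimension $d$ with all numbers at most $n$, so a decision procedure for
reachability lets us compute a bound $\lambda_d(n)$ on their shortest executions.
The proof of Lemma~\ref{lem:shrink} then works with $f(t)=t+\lambda_D(t)+1$, and
it gives a computable bound on the size of a counterexample.

Lemma~\ref{lem:shrink} also yields the result of~\cite{JL24} that the minimal
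reachable configurations of a net are computable in Ackermannian time. Indeed, if
$\vec{w}$ is minimal among the configurations reachable from $\vec{s}$, then
$\vec{w}'=\vec{w}$, and hence $\nmax{\vec{w}}\leq F_{D+c+2}(n)$.

The further results of~\cite{JL24}, on semilinear inductive cores and on easily
checkable witnesses of the home-space property, do not follow from our argument
as it stands. They require describing sets of configurations, which the present
proof avoids.

\begin{thebibliography}{FYZ24}

\bibitem[CO21]{CO21}
W.~Czerwi\'nski and \L.~Orlikowski.
Reachability in vector addition systems is Ackermann-complete.
In \emph{FOCS 2021}, pages 1229--1240. IEEE.

\bibitem[FJ89]{FJ89}
D.~de Frutos Escrig and C.~Johnen.
Decidability of home space property.
Technical report, LRI, Universit\'e de Paris-Sud, 1989.

\bibitem[FYZ24]{FYZ24}
Y.~Fu, Q.~Yang, and Y.~Zheng.
Improved algorithm for reachability in $d$-VASS.
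In \emph{ICALP 2024}, LIPIcs 297. Numbering as in arXiv:2404.14781.

\bibitem[JL23]{JL23}
P.~Jan\v{c}ar and J.~Leroux.
The semilinear home-space problem is Ackermann-complete for Petri nets.
In \emph{CONCUR 2023}, LIPIcs 279, pages 36:1--36:17.

\bibitem[JL24]{JL24}
P.~Jan\v{c}ar and J.~Leroux.
On the home-space problem for Petri nets and its Ackermannian complexity.
\emph{Logical Methods in Computer Science}, 20(4):23:1--23:23, 2024.
arXiv:2207.02697.

\bibitem[Ler10]{Ler10}
J.~Leroux.
The general vector addition system reachability problem by Presburger inductive
invariants.
\emph{Logical Methods in Computer Science}, 6(3), 2010.

\bibitem[Ler21]{Ler21}
J.~Leroux.
The reachability problem for Petri nets is not primitive recursive.
In \emph{FOCS 2021}, pages 1241--1252. IEEE.

\bibitem[Ler24]{Ler24}
J.~Leroux.
Ackermannian completion of separators.
In \emph{FoSSaCS 2024}. Springer.

\bibitem[LS19]{LS19}
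J.~Leroux and S.~Schmitz.
Reachability in vector addition systems is primitive-recursive in fixed
dimension.
In \emph{LICS 2019}, pages 1--13. IEEE. Numbering as in arXiv:1903.08575.

\bibitem[May84]{May84}
E.~W.~Mayr.
An algorithm for the general Petri net reachability problem.
\emph{SIAM Journal on Computing}, 13(3):441--460, 1984.

\bibitem[Rac78]{Rac78}
C.~Rackoff.
The covering and boundedness problems for vector addition systems.
\emph{Theoretical Computer Science}, 6:223--231, 1978.

\bibitem[Sch16]{Sch16}
S.~Schmitz.
Complexity hierarchies beyond Elementary.
\emph{ACM Transactions on Computation Theory}, 8(1):3:1--3:36, 2016.

\bibitem[VJ85]{VJ85}
R.~Valk and M.~Jantzen.
The residue of vector sets with applications to decidability problems in Petri
nets.
\emph{Acta Informatica}, 21:643--674, 1985.

\bibitem[YC09]{YC09}
H.-C.~Yen and C.-L.~Chen.
On minimal elements of upward-closed sets.
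\emph{Theoretical Computer Science}, 410:2442--2452, 2009.

\end{thebibliography}

\end{document}
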